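\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A single butterfly hysteresis loop reveals the phonon bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the phonon bottleneck can be identified from one butterfly
hysteresis loop of a two-level magnetic molecule, without a model for the
field dependence of the relaxation rate. For equilibrium phonons the two
branches of the loop obey an exact area rule that contains neither the
relaxation rate nor the sweep rate. A bottleneck of short-lived resonant
phonons, of any strength and line shape, always breaks this rule in one
direction. A spread of rates that keep their order during the sweep always
breaks it in the other. No mixture of equilibrium-phonon loops reproduces a
bottleneck loop. We also prove that the butterfly crossing is unique with or
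without the bottleneck, and we obtain optimal bounds on the zero-field
susceptibility in terms of the crossing field.
\end{abstract}
\maketitle

Crystals of low-spin magnetic molecules swept through an avoided level
crossing show hysteresis loops that are pinched in the middle and open on
both sides. Such butterfly loops are known for
V$_{15}$,\cite{chi00,chi03} V$_6$,\cite{rou05} NaFe$_6$,\cite{wal02} and
Ru$_2$,\cite{che06} and they were first explained by the phonon
bottleneck.\cite{chi00,abr70} Slow relaxation to a bath in equilibrium,
however, produces similar curves.\cite{sai00,roulub05} Vogelsberger,
Garanin, and Schilling\cite{vog05} solved this simpler model for power-law
rates. They found asymptotes for the field at which the magnetization
crosses its equilibrium curve, and they bounded the zero-field
susceptibility by its equilibrium and adiabatic values. They concluded that
a suitably chosen rate accounts for the loops, and they left open how the
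effect of a bottleneck on the loop could be isolated.

The established tests for a bottleneck need further measurements. One varies
the thermal contact,\cite{chi03,wal02} studies the decay at fixed
field,\cite{sco62,raj26} or, as proposed in Ref.~\onlinecite{sai00}, repeats
the sweep many times. Closest to the present work are two observations: the
number of resonant phonons differs before and after the level
crossing,\cite{chi00,roulub05} and the master equation can be inverted to
give the rate from a measured curve.\cite{roulub05} Comparing the approach
to equilibrium from its two sides is also a classical way to detect nonlinear
relaxation in glasses.\cite{kov63}

Here we prove that a suitably chosen rate can always fit one branch of a
bottleneck loop but never both. The mismatch has a definite sign, opposite to
that caused by an ordered spread of rates. The results hold for any field
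dependence of the rates, any $\Delta/k_BT$, and any sweep rate in the
adiabatic regime.

The two adiabatic levels are separated by $\hbar\omega_0=\sqrt{W^2+\Delta^2}$,
where $\Delta$ is the zero-field splitting and $W=vt$ is the energy bias. For
a large Landau-Zener parameter $\varepsilon=\pi\Delta^2/(2\hbar v)$, only
relaxation changes the population difference $n=n_--n_+$. The magnetization
and the equilibrium value $u$ of $n$ are
\begin{equation}
m_z=\frac{W}{\hbar\omega_0}\,n,\qquad
u=\tanh\frac{\hbar\omega_0}{2k_BT},
\label{mz}
\end{equation}
and the reduced susceptibility is
$\tilde\chi=\Delta(dm_z/dW)_{W=0}=n(0)$. The sweep starts from equilibrium at
$t=-t_m$ and ends at $t_m$. The even function $u(t)$ grows strictly from
$u_0=u(0)$ to $u_m=u(t_m)$. We use the master equation
\begin{equation}
\dot n=-\Gamma(n,|t|)\,(n-u),
\label{master}
\end{equation}
with $\Gamma>0$ and with $\Gamma$ and $\partial\Gamma/\partial n$ continuous.
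Its solution stays between $u_0$ and $u_m$. Three cases will be compared.

(i) \emph{Equilibrium phonons.} $\Gamma$ is independent of $n$ and otherwise
arbitrary. This includes the model of Ref.~\onlinecite{vog05}.

(ii) \emph{Bottleneck.} The rate satisfies
\begin{equation}
\frac{\partial\Gamma}{\partial n}<0,\qquad
\frac{\partial(n\Gamma)}{\partial n}\ge0.
\label{class}
\end{equation}

(iii) \emph{Mixture.} $n=\sum_ip_in_i$, with $p_i>0$ and $\sum_ip_i=1$, is an
average over two or more species of type (i). They share the same $u(t)$ and
have arbitrary rates $\Gamma_i(|t|)$. The mixture is called \emph{ordered} if
$\Gamma_1<\Gamma_2<\dots$ at every field, as for a distribution of
spin-phonon coupling constants.

Let us first derive Eq.~(\ref{class}) from the phonon kinetics. Each mode $j$
within the resonance line has a coupling rate $g_j>0$ and an occupation
$\nu_j$. We write $N_j=2\nu_j+1=1/u+\delta_j$, where $\delta_j$ is the excess
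over equilibrium. For $N_s$ spins the usual rate
equations,\cite{fau61,abr70} resolved into modes,\cite{sto65} read
\begin{align}
\dot n&=\sum_jg_j(1-N_jn),\nonumber\\
\dot\delta_j&=-(L\delta)_j+N_sg_j(1-N_jn).
\label{modes}
\end{align}
The matrix $L$ describes the escape of phonons to the holder, their
scattering between modes, and the drift of modes through the moving line. Its
off-diagonal elements are nonpositive, and escape makes all its row and
column sums positive. In V$_{15}$ the phonon lifetime $\tau_{\rm ph}$ is
estimated to be below $10^{-6}$~s, while the sweep takes seconds.\cite{chi00}
As in Ref.~\onlinecite{chi00}, we therefore let the phonons follow the spins
and set $\dot\delta_j=0$.

Define $g={\rm diag}(g_j)$, $\mathbf 1=(1,\dots,1)^T$, and $M=L+nN_sg$.
Substituting $1-N_jn=(1-n/u)\varphi_j$ gives
$L(\mathbf 1-\varphi)=nN_sg\varphi$. Hence Eq.~(\ref{master}) holds with
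\begin{equation}
\Gamma=\frac{\mathbf 1^Tg\varphi}{u},\qquad \varphi=M^{-1}L\mathbf 1.
\label{Gmodes}
\end{equation}
Write $M=D-O$ with $D$ the diagonal part. Then $O\ge0$ elementwise, and the
row sums of $D^{-1}O$ are below one. So
$M^{-1}=\sum_{k\ge0}(D^{-1}O)^kD^{-1}$ maps positive vectors to positive
vectors, and $\varphi>0$. Using $\partial\varphi/\partial n=-N_sM^{-1}g\varphi$
and $n\Gamma=\mathbf 1^TL(\mathbf 1-\varphi)/(uN_s)$, one finds
\begin{align}
\frac{\partial\Gamma}{\partial n}
&=-\frac{N_s}{u}\,\mathbf 1^TgM^{-1}g\varphi<0,\nonumber\\
\frac{\partial(n\Gamma)}{\partial n}
&=\frac1u\,\mathbf 1^TLM^{-1}g\varphi>0,
\end{align}
which proves Eq.~(\ref{class}). The drift reverses at $t=0$, while the
scattering part of $L$ is symmetric, so that $L(-t)=L^T(t)$. The rate is
nevertheless even in $t$, because
$u\Gamma=\mathbf 1^T(g^{-1}+nN_sL^{-1})^{-1}\mathbf 1$ is unchanged by
transposition. Adding an $n$-independent channel, such as the Raman process,
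preserves Eq.~(\ref{class}).

For $N_{\rm ph}$ equivalent modes with $g_j=\Gamma_0/N_{\rm ph}$ and
$L=1/\tau_{\rm ph}$, Eq.~(\ref{Gmodes}) reduces to the standard form
\begin{equation}
\frac1\Gamma=\tau_1+n\tau_b,\qquad \tau_1=\frac{u}{\Gamma_0},\qquad
\tau_b=u\tau_{\rm ph}\frac{N_s}{N_{\rm ph}}.
\label{AB}
\end{equation}
The complete bottleneck, $\tau_1=0$, is the model fitted to V$_{15}$ in
Ref.~\onlinecite{chi00}. It gives equality in the second condition of
Eq.~(\ref{class}).

We now fold the sweep about the level crossing. For $0\le t\le t_m$, define
the incoming and outgoing branches and their deviations from equilibrium,
\begin{align}
a(t)&=n(-t), & x&=a-u,\nonumber\\
b(t)&=n(t), & y&=b-u.
\end{align}
By Eq.~(\ref{mz}), $a$ and $b$ are the descending and ascending branches of
the measured loop at $W>0$, divided by $W/\hbar\omega_0$. Each branch defines
an apparent rate,
\begin{equation}
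\Gamma_{\rm in}=\dot a/x,\qquad \Gamma_{\rm out}=-\dot b/y,
\label{app}
\end{equation}
so that in all three cases
\begin{equation}
\dot x=\Gamma_{\rm in}x-\dot u,\qquad \dot y=-\Gamma_{\rm out}y-\dot u.
\label{xy}
\end{equation}

In cases (i) and (ii) the loop is always a butterfly with exactly one
crossing. Indeed, here $\Gamma_{\rm in}=\Gamma(a,t)$ and
$\Gamma_{\rm out}=\Gamma(b,t)$, and the condition $x(t_m)=0$ gives
\begin{equation}
x(t)=\int_t^{t_m}dt'\,\dot u(t')
\exp\Big[-\int_t^{t'}dt''\,\Gamma_{\rm in}(t'')\Big].
\label{xint}
\end{equation}
Thus $u<a<u_m$ for $t<t_m$, and $a$ increases from $a(0)=\tilde\chi$. The
outgoing branch starts with $y(0)=\tilde\chi-u_0>0$. As long as $y>0$, $b$
decreases from $\tilde\chi<u_m$, so it must meet $u$ at some $t_c<t_m$. At
any zero of $y$ one has $\dot y=-\dot u<0$, so there is no second zero. With
$W_{bc}=vt_c$ the bias at this butterfly crossing, we have
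\begin{equation}
u_c\equiv u(t_c)=\tanh\frac{\sqrt{W_{bc}^2+\Delta^2}}{2k_BT}<\tilde\chi.
\label{uc}
\end{equation}
Before the crossing $b<\tilde\chi<a$, and after it $b<u\le a$. Therefore
\begin{equation}
a>b\quad\mbox{for all }t>0,
\label{ab}
\end{equation}
and the two magnetization branches touch only at zero field, where they have
the same slope. For a mixture, $t_c$ will denote the first zero of $y$. It
exists because all $y_i$ eventually become negative.

Lowering $\Gamma/v$ at all $n$ and $W$ increases both $\tilde\chi$ and
$W_{bc}$. To see this, let $n'$ be the solution with the lower ratio. As a
function of $W$, the difference $d=n'-n$ starts from zero and obeys a linear
equation $\partial_Wd=-cd+s$. Here $c$ is a bounded difference quotient, and
$s$ is $n-u$ times the decrease of $\Gamma/v$. Since $s>0$ while $n>u$, one
has $n'>n$ up to and including the crossing of $n$. This proves the monotonic
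trends seen numerically in Ref.~\onlinecite{vog05} and extends them to the
bottleneck. The infinite sweep used there is the limit $t_m\to\infty$. This
limit exists because $n$ increases with $t_m$, and it satisfies
Eq.~(\ref{xint}). Our results apply to it with $u_m=1$.

The shape alone thus does not distinguish (i) from (ii), but the relation
between the branches does. Equation~(\ref{xy}) gives
\begin{equation}
\frac{d(xy)}{dt}+(x+y)\dot u=(\Gamma_{\rm in}-\Gamma_{\rm out})\,xy.
\label{prod}
\end{equation}
For $0\le t_1<t_2\le t_c$, form from the measured curves the number
\begin{equation}
K=x(t_1)y(t_1)-x(t_2)y(t_2)-\int_{u(t_1)}^{u(t_2)}(x+y)\,du.
\label{K}
\end{equation}
It contains no rate and no derivative of the data. Our main result is that,
for every such interval,
\begin{equation}
\begin{array}{ll}
K=0 & \mbox{for equilibrium phonons,}\\
K>0 & \mbox{for a bottleneck,}\\
K<0 & \mbox{for an ordered mixture.}
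\end{array}
\label{main}
\end{equation}
For $t_1=0$ and $t_2=t_c$, the first line is the area rule
\begin{equation}
\int_{u_0}^{u_c}(a+b-2u)\,du=(\tilde\chi-u_0)^2.
\label{area}
\end{equation}
In a plot of $n$ against $u$, the two areas between the branches and the
diagonal, taken up to the crossing, add up to a square of side
$\tilde\chi-u_0$. A bottleneck makes their sum smaller, and an ordered
mixture makes it larger.

To prove Eq.~(\ref{main}), we integrate Eq.~(\ref{prod}):
\begin{equation}
K=\int_{t_1}^{t_2}(\Gamma_{\rm out}-\Gamma_{\rm in})\,xy\,dt.
\end{equation}
Since $xy>0$ before the crossing, it is enough to compare the apparent rates.
In case (i) they coincide. In case (ii), Eqs.~(\ref{class}) and (\ref{ab})
give
\begin{equation}
1<\frac{\Gamma_{\rm out}}{\Gamma_{\rm in}}\le\frac ab
\label{ratio}
\end{equation}
at every nonzero field. The upper value, which is the ratio of the two
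measured magnetizations, is reached for the complete bottleneck. The mismatch
of the rates is then as large as the relative opening of the loop.

For an ordered mixture we have to show $\Gamma_{\rm out}<\Gamma_{\rm in}$ for
$0<t<t_c$. The difficulty is that the fast species may already have crossed
equilibrium while the slow ones have not. Consider the ratios $R_i=y_i/x_i$.
They satisfy $R_i(0)=1$, $R_i\le1$, and
\begin{equation}
\dot R_i=-2\Gamma_iR_i-\dot u\,\frac{1-R_i}{x_i}.
\end{equation}
For $i<j$, Eq.~(\ref{xint}) gives $x_i>x_j$. The difference $\rho=R_i-R_j$
starts from zero and obeys
\begin{align}
\dot\rho={}&\Big(\frac{\dot u}{x_i}-2\Gamma_i\Big)\rho
+2(\Gamma_j-\Gamma_i)R_j\nonumber\\
&+\dot u\,(1-R_j)\Big(\frac1{x_j}-\frac1{x_i}\Big).
\end{align}
If $R_j(t)>0$, then $R_j>0$ at all earlier times, because species $j$ crosses
equilibrium only once. The source in this linear equation is then positive on
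$[0,t]$. Hence, for $t>0$,
\begin{equation}
R_j>0\quad\Longrightarrow\quad R_i>R_j\ \mbox{ for all }i<j.
\label{order}
\end{equation}
Now fix $0<t<t_c$ and introduce the normalized weights $w_i=p_ix_i/x$. Then
$R\equiv y/x=\sum_iw_iR_i$ is positive, and
\begin{equation}
\Gamma_{\rm in}=\sum_iw_i\Gamma_i,\qquad
\Gamma_{\rm out}=\frac1R\sum_iw_i\Gamma_iR_i.
\end{equation}
By Eq.~(\ref{order}), the $R_i$ are not all equal to their mean $R$, and
those exceeding it are the first ones, $i=1,\dots,l$, with at least one
species left over. Choose $\Gamma_*$ with $\Gamma_l<\Gamma_*<\Gamma_{l+1}$.
Then
\begin{equation}
R\,(\Gamma_{\rm out}-\Gamma_{\rm in})
=\sum_iw_i(\Gamma_i-\Gamma_*)(R_i-R)<0,
\end{equation}
since no term is positive and the first $l$ terms are negative. This
completes the proof of Eq.~(\ref{main}).

We can now say exactly which loops the equilibrium-phonon theory describes.
In all three cases, the choice $\Gamma=\Gamma_{\rm in}(|t|)$ reproduces the
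incoming branch, and no other choice does. It also reproduces the outgoing
branch if and only if the left side of Eq.~(\ref{prod}) vanishes identically,
because that side equals $x(\dot b+\Gamma_{\rm in}y)$. The crossing value
$u_*$ predicted by this fit follows from the incoming branch alone:
\begin{equation}
\int_{u_0}^{u_*}x\Lambda\,du=(\tilde\chi-u_0)^2,\qquad
\Lambda(u)=\exp\int_{u_0}^u\frac{du'}{x}.
\label{ustar}
\end{equation}
Indeed, multiplying Eq.~(\ref{prod}) by $\Lambda$ and integrating gives
\begin{equation}
(\tilde\chi-u_0)^2-\int_{u_0}^{u_c}x\Lambda\,du
=\int_0^{t_c}(\Gamma_{\rm out}-\Gamma_{\rm in})\,xy\Lambda\,dt.
\end{equation}
Thus $u_c=u_*$ for equilibrium phonons, $u_c<u_*$ for a bottleneck, and
$u_c>u_*$ for an ordered mixture. As a check, take a constant $\Gamma$ and
$u\propto|t|$. Then $x$ is constant and Eq.~(\ref{ustar}) gives
$\Gamma t_c=\ln2$, the constant $p_1=0.693$ of Ref.~\onlinecite{vog05}.

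If the rate has the form (\ref{AB}), one loop also determines both time
constants as functions of the field:
\begin{equation}
\tau_b=\frac{\Gamma_{\rm in}^{-1}-\Gamma_{\rm out}^{-1}}{a-b},\qquad
\tau_1=\frac{a\Gamma_{\rm out}^{-1}-b\Gamma_{\rm in}^{-1}}{a-b}.
\label{inv}
\end{equation}
A fit with equilibrium phonons near equilibrium yields only their combination
$\tau_1+u\tau_b$.

The ordering in Eq.~(\ref{main}) cannot simply be dropped. For two species
with $R_1>R_2$, one has $\Gamma_{\rm out}>\Gamma_{\rm in}$ in a field window
before the crossing where only the first one relaxes. Still, no mixture,
ordered or not, can reproduce a bottleneck loop. To show this, define
\begin{equation}
Q=(a-u_0)(b-u_0),\qquad h(n)=\Gamma(n,t)\,\frac{n-u}{n-u_0}.
\end{equation}
Equation~(\ref{master}) gives
\begin{equation}
\frac{d\ln Q}{dt}=h(a)-h(b).
\label{Q}
\end{equation}
In case (i), $h$ is nondecreasing in $n$, so that
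$Q\ge Q(0)=(\tilde\chi-u_0)^2$. For any mixture the Cauchy-Schwarz inequality
gives $\sqrt Q\ge\sum_ip_i\sqrt{Q_i}\ge\sum_ip_i(\tilde\chi_i-u_0)$.
Therefore, in cases (i) and (iii),
\begin{equation}
(a-u_0)(b-u_0)\ge(\tilde\chi-u_0)^2\quad\mbox{at all fields.}
\label{CS}
\end{equation}
The same argument covers continuous distributions of rates. In case (ii), on
the contrary, $\partial h/\partial n=\partial\Gamma/\partial n<0$ at $t=0$.
By continuity $h(a)<h(b)$ for small $t>0$, so \emph{every} bottleneck loop
violates Eq.~(\ref{CS}) on an interval next to zero field. This interval need
not be narrow. For the complete bottleneck, $\Gamma\propto1/n$, the
derivative $\partial h/\partial n$ has the sign of $2un-n^2-uu_0$. The
violation then lasts at least as long as $b>2u$.

Let us now turn to the susceptibility, for which Ref.~\onlinecite{vog05} gave
$u_0\le\tilde\chi\le1$. Setting $t=t_c$ in Eq.~(\ref{CS}), where $b=u_c$ and
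$a<u_m$, and using Eq.~(\ref{uc}), we obtain for equilibrium phonons
\begin{equation}
u_c<\tilde\chi<u_0+\sqrt{(u_m-u_0)(u_c-u_0)}.
\label{chiE}
\end{equation}
Both bounds lie strictly inside the earlier ones. The upper bound holds for
all mixtures too. In the limit $\Delta/k_BT\to0$ and $u_m\to1$,
Eq.~(\ref{chiE}) becomes
\begin{equation}
\tanh\frac{W_{bc}}{2k_BT}<\tilde\chi<\sqrt{\tanh\frac{W_{bc}}{2k_BT}}.
\label{chiE0}
\end{equation}

For a bottleneck the lower bound is unchanged. To find the upper one, put
$F(n)=n+u_0\ln(n-u_0)$. Then
\begin{equation}
\frac{d}{dt}\big[F(a)+F(b)\big]=a\,h(a)-b\,h(b).
\end{equation}
This is nonnegative for $t\le t_c$. Indeed, for $n\ge u$ the function
$nh(n)$ is a product of two nonnegative nondecreasing factors, by
Eq.~(\ref{class}). It follows that
\begin{equation}
u_c<\tilde\chi<F^{-1}\Big[\frac{F(u_m)+F(u_c)}{2}\Big],
\label{chiB}
\end{equation}
which in the same limit reads $u_c<\tilde\chi<(1+u_c)/2$.

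None of the bounds in Eqs.~(\ref{chiE}) and (\ref{chiB}) can be improved
within its class. Concentrate the relaxation in a shrinking window
$|t|<\eta$, in which $u\to u_0$. For equilibrium phonons with
$\int_0^\eta\Gamma\,dt=\kappa$, each half of the window multiplies $n-u_0$ by
$e^{-\kappa}$. For a complete bottleneck with
$\int_0^\eta dt/\tau_b=\kappa$, each half lowers $F(n)$ by $\kappa$.
Afterwards $b$ stays constant until $u$ reaches it. The two upper bounds are
therefore approached, and varying $\kappa$ gives every $u_c$ between $u_0$
and $u_m$. For the lower bound, take a very large rate in a narrow window
around the field where $u=u_1$. Then both $\tilde\chi$ and $u_c$ tend to
$u_1$.

Two numbers read off the loop can thus be enough to exclude equilibrium
phonons. In the limit of Eq.~(\ref{chiE0}), for example, $\tilde\chi=0.6$
requires $u_c>0.36$ for any distribution of rates, whereas a bottleneck
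allows values down to $0.2$. Conversely, $u_c\ge\tilde\chi$ excludes both (i)
and (ii).

The power-law model of Ref.~\onlinecite{vog05} approaches the upper bound of
Eq.~(\ref{chiE0}) at fast sweeps. In the notation of that work, with $A\gg1$
the reduced sweep rate and $\alpha$ the exponent, Eq.~(\ref{xint}) gives
\begin{equation}
1-\tilde\chi\cong\int_0^\infty\Gamma(1-u)\,dt=\frac{I_\alpha}{A},\qquad
I_\alpha=\frac{2\,\alpha!\,\zeta(\alpha+1)}{\Phi_\alpha(1)}.
\end{equation}
Together with the result $u_c\cong1-2I_\alpha/A$ found there, this yields
$u_c\cong\tilde\chi^2$. The asymptote of $\tilde\chi$ printed in that
preprint lacks the factor $\zeta(\alpha+1)$ and would exceed the bound.

The sign rule (\ref{main}) also extends to incomplete Landau-Zener
transitions, if for $\Delta\ll k_BT$ the passage is treated as
instantaneous.\cite{sai00} In this approximation $u_0=0$ and
$y(0)=(1-2P)\,x(0)$, with $P=e^{-\varepsilon}$. Our proofs of the single
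crossing and of Eq.~(\ref{main}) use only that $y(0)/x(0)$ lies in $(0,1]$
and is common to all species. They therefore hold for $P<1/2$. For $P\ge1/2$
and equilibrium phonons, $y$ is never positive. The butterfly crossing then
exists precisely for $\varepsilon>\ln2$.

The test is stable: an error of at most $\eta$ in $a$ and $b$ changes $K$ by
at most $6\eta+2\eta^2$. It also survives a small lag of the phonons. The
second line of Eq.~(\ref{modes}) is linear in $\delta$, with the stable
matrix $-M$. Multiply its right side by $1/\theta$. By Tikhonov's
theorem,\cite{tik52} $n(t)$ converges uniformly on a finite sweep to the
solution of Eq.~(\ref{master}) as $\theta\to0$. On a fixed interval, $K>0$
therefore persists for sufficiently short phonon lifetimes.

We make no claim for phonon lifetimes comparable to the sweep time, for the
coherent spin-phonon regime,\cite{gar07} or for heating of the crystal as a
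whole, which need not obey Eq.~(\ref{class}). We have also assumed rates even
in $W$ and a common $\Delta$ and $W$ for all molecules. Hyperfine and dipolar
fields spoil the last assumption mainly near zero field, a region that can be
left out by the choice of $t_1$. If a bottleneck and a spread of rates are
both present, their effects compete, so a value $K\le0$ does not rule out a
bottleneck. We have not analyzed experimental data.

In conclusion, the butterfly shape is common to relaxation with and without
a phonon bottleneck, but the two branches of the loop tell these mechanisms
apart. Equilibrium phonons enforce the area rule (\ref{area}) and the optimal
bounds (\ref{chiE}), whatever the relaxation rate. A bottleneck always breaks
the area rule, with the sign opposite to that of an ordered mixture, and it
always violates the inequality (\ref{CS}) that every mixture obeys. In the
standard bottleneck model, Eq.~(\ref{inv}) then separates the intrinsic
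spin-phonon time from the bottleneck time using a single loop.

\begin{thebibliography}{99}
\bibitem{chi00} I. Chiorescu, W. Wernsdorfer, A. M\"uller, H. B\"ogge, and
B. Barbara, Phys. Rev. Lett. \textbf{84}, 3454 (2000).
\bibitem{chi03} I. Chiorescu \emph{et al.}, Phys. Rev. B \textbf{67},
020402(R) (2003).
\bibitem{rou05} I. Rousochatzakis \emph{et al.}, Phys. Rev. Lett.
\textbf{94}, 147204 (2005).
\bibitem{wal02} O. Waldmann, R. Koch, S. Schromm, P. M\"uller, I. Bernt, and
R. W. Saalfrank, Phys. Rev. Lett. \textbf{89}, 246401 (2002).
\bibitem{che06} L. Chen \emph{et al.}, Appl. Phys. Lett. \textbf{89}, 252502
(2006).
\bibitem{abr70} A. Abragam and B. Bleaney, \emph{Electron Paramagnetic
Resonance of Transition Ions} (Clarendon, Oxford, 1970), Chap.~10.
\bibitem{sai00} K. Saito and S. Miyashita, arXiv:cond-mat/0004027.
\bibitem{roulub05} I. Rousochatzakis and M. Luban, arXiv:cond-mat/0503695.
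\bibitem{vog05} M. Vogelsberger, D. A. Garanin, and R. Schilling,
arXiv:cond-mat/0507618.
\bibitem{sco62} P. L. Scott and C. D. Jeffries, Phys. Rev. \textbf{127}, 32
(1962).
\bibitem{raj26} S. Rajendran \emph{et al.}, arXiv:2605.18208.
\bibitem{kov63} A. J. Kovacs, Fortschr. Hochpolym.-Forsch. \textbf{3}, 394
(1963).
\bibitem{fau61} B. W. Faughnan and M. W. P. Strandberg, J. Phys. Chem. Solids
\textbf{19}, 155 (1961).
\bibitem{sto65} A. M. Stoneham, Proc. Phys. Soc. \textbf{86}, 1163 (1965).
\bibitem{tik52} A. N. Tikhonov, Mat. Sb. \textbf{31}, 575 (1952).
\bibitem{gar07} D. A. Garanin, Phys. Rev. B \textbf{75}, 094409 (2007);
arXiv:0709.0556.
\end{thebibliography}

\end{document}
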